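\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{C_{\phi}}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\Oo}{\mathcal{O}}

\begin{document}

\title[Full Rank Solutions of Schroeder's Equation]{Full Rank Solutions of Schroeder's Equation: A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be an analytic self-map of the unit ball of $\Cn$ which fixes $0$, has invertible derivative there, and is not unitary on any slice. The main theorem of a 2011 preprint of Bridges asserts that $F\circ\phi=\phi'(0)F$ has a solution of full rank near $0$ exactly when the eigenvectors of $\phi'(0)^t$ extend to eigenvectors of a finite corner of the composition operator $\C$. We show that this assertion is false for every $n\geq 4$. It becomes true, under the same hypotheses, when the condition is imposed on generalized eigenvectors as well. The proof is short and uses only Schwarz's lemma, a geometric series, and the Jordan form of $\phi'(0)$. We also determine exactly for which matrices $\phi'(0)$ the original criterion is valid.
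\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be an analytic self-map of the unit disk with $\phi(0)=0$ and $0<|\phi'(0)|<1$. By a theorem of Koenigs \cite{Koen}, Schroeder's equation $f\circ\phi=\phi'(0)f$ has an analytic solution with $f'(0)=1$, and in the local coordinate $f$ the map $\phi$ is linear.

Cowen and MacCluer \cite{CM03} posed the corresponding problem on the unit ball $\Bn$ of $\Cn$. We keep their hypotheses throughout: $\phi:\Bn\to\Bn$ is analytic, $\phi(0)=0$, the matrix $A=\phi'(0)$ is invertible, and $\phi$ is not unitary on any slice, that is, $|\phi(z)|<|z|$ for $z\neq0$. A \emph{full rank solution} is an analytic $F:\Bn\to\Cn$ such that $F'(0)$ is invertible and
\begin{equation}\label{schroeder}
F\circ\phi=AF.
\end{equation}
For $n>1$ there may be none. Cowen and MacCluer settled the question for diagonalizable $A$ in terms of a sufficiently large upper left corner $U$ of the matrix of $\C:f\mapsto f\circ\phi$. Their proof rests on the compactness of $\C$ on a weighted Bergman space. Bisi and Gentili \cite{BG} used the matrix of $\C$ to give new proofs of existence results, and Enoch \cite{Enoch} studied formal solutions.

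Bridges \cite{Br} took up the case of general $A$. His main theorem \cite[Theorem 6.3]{Br} states that a full rank solution exists if and only if
\begin{equation}\label{test}
Q\bigl(\ker(U-\mu I)\bigr)=\ker(A^t-\mu I)
\end{equation}
for every eigenvalue $\mu$ of $A$, where $Q$ takes a function to its linear part. It also states that, for a single $\mu$, condition \eqref{test} decides whether the part of \eqref{schroeder} belonging to $\mu$ has a solution of full rank. We call \eqref{test} the \emph{eigenvector test} at $\mu$.

\emph{As stated, that theorem is false.} Example \ref{counter} is a quadratic self-map of $\mathbb{B}^4$ which passes the eigenvector test at every eigenvalue and has no full rank solution. We therefore prove a corrected statement, Theorem \ref{main}. It has the same hypotheses and the same conclusions, with \eqref{test} replaced by
\begin{equation}\label{powers}
Q\bigl(\ker(U-\mu I)^k\bigr)=\ker(A^t-\mu I)^k
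\end{equation}
for each $k$ which is the length of a $\mu$-Jordan block of $A$. We then prove the original criterion for every $A$ for which it is true (Theorem \ref{sharp}). All references to \cite{Br} are to the 2011 preprint. We have not seen the text of the journal version \cite{Br16} and make no claim about it.

The proof of Theorem \ref{main} needs no Hilbert space, no compactness theorem, no change of domain, and no information about the Jordan form of $U$. Its ingredients are classical. The corner $U$ comes from \cite{CM03}, and the reading of \eqref{schroeder} in terms of Jordan chains comes from \cite{Br}. Correcting a polynomial approximate solution by iteration goes back to Koenigs and to Sternberg \cite{St}; see \cite{KR} for a recent treatment. The series in Lemma \ref{lift} is the one used on the disk by Arendt, C\'elari\`es and Chalendar \cite[Section 4]{ACC}. Finally, the difference between \eqref{test} and \eqref{powers} is the analogue of that between neat and pure subgroups of an abelian group \cite{Fuchs}. The standard examples of neat subgroups which are not pure suggested Example \ref{counter}.

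\subsection{Outline}
Section \ref{S:notation} fixes notation, and Section \ref{S:lift} contains the one analytic lemma that we need. The counterexample is in Section \ref{S:resonance}. The main theorem is proved in Section \ref{S:main}, using only Sections \ref{S:notation} and \ref{S:lift}. The last section determines when the eigenvector test suffices.

\section{Notation}\label{S:notation}

For $0<r<1$ put $c_r=\max_{|z|=r}|\phi(z)|/r<1$. Schwarz's lemma gives $|\phi(z)|\leq c_r|z|$ for $|z|\leq r$. So the iterates $\phi^{[j]}$ carry any compact subset of $\Bn$ into $\{|z|\leq 1/2\}$ after finitely many steps. With $\rho=c_{1/2}$ we obtain $\|A\|\leq\rho<1$ and
\begin{equation}\label{decay}
|\phi^{[j]}(z)|=O(\rho^j)\quad\text{uniformly on compact subsets of }\Bn.
\end{equation}

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$, with multiplicity, and write $\lambda^\alpha=\lambda_1^{\alpha_1}\cdots\lambda_n^{\alpha_n}$. Let $\Oo_m$ be the space of analytic functions on $\Bn$ whose Taylor series have no terms of degree $\leq m$. Each $\Oo_m$ is invariant under $\C$, and, counting multiplicity,
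\begin{equation}\label{diagonal}
\text{the eigenvalues of $\C$ on $\Oo_l/\Oo_m$ are the $\lambda^\alpha$ with $l<|\alpha|\leq m$.}
\end{equation}
Indeed, take linear coordinates in which $A$ is upper triangular, and order the monomials by degree and then lexicographically. The matrix of $\C$ is then triangular with diagonal entries $\lambda^\alpha$.

Fix an eigenvalue $\mu$ of $A$ and an integer $K\geq1$ such that
\begin{equation}\label{K}
\lambda^\alpha\neq\mu\quad\text{whenever }|\alpha|>K.
\end{equation}
Every large $K$ will do. For $f\in\Oo_0$, let $Pf$ be the Taylor polynomial of $f$ of degree $K$, and let $Qf$ be its linear part. Let $U$ be the operator $P\C$ on the finite dimensional space $P\Oo_0$. We identify a linear form $\ell$ with its column of coefficients, so that $\ell\circ A=A^t\ell$. Put
$$T=\C-\mu I,\qquad L=A^t-\mu I.$$
On $\Oo_0$ we have
\begin{equation}\label{intertwine}
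PT=(U-\mu I)P,\qquad QT=LQ,\qquad QP=Q.
\end{equation}
Nothing is lost by working in $\Oo_0$, since $T^kf=0$ implies $(1-\mu)^kf(0)=0$.

These are the $U$ and $Q$ of \cite{Br}. There $K$ is chosen so that $T$ is invertible on the intersection of $\Oo_K$ with a Bergman space containing the polynomials. Such a $T$ is surjective on each $\Oo_K/\Oo_m$, so \eqref{K} holds by \eqref{diagonal}. Thus every $K$ allowed in \cite{Br} is allowed here.

Choose $D$ so that $DAD^{-1}$ is an upper triangular Jordan matrix, and let $J_\mu$ be the direct sum of its blocks with eigenvalue $\mu$. Splitting $DF$ into corresponding pieces $F_\mu$ turns \eqref{schroeder} into the separate equations
\begin{equation}\label{block}
F_\mu\circ\phi=J_\mu F_\mu,
\end{equation}
one for each distinct eigenvalue. We say that $F_\mu$ has \emph{full rank} if the linear parts of its components are linearly independent. Let $n_1,\dots,n_s$ be the lengths of the blocks of $J_\mu$. Read row by row, \eqref{block} says that the components of $F_\mu$ are
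\begin{equation}\label{chains}
f_j,\ Tf_j,\ \dots,\ T^{n_j-1}f_j,\quad\text{where }T^{n_j}f_j=0\qquad(1\leq j\leq s).
\end{equation}
Since $A^t$ is similar to $A$, its generalized eigenspace $E_\mu=\ker L^n$ has a basis of the same shape,
\begin{equation}\label{basis}
e_j,\ Le_j,\ \dots,\ L^{n_j-1}e_j,\quad\text{where }L^{n_j}e_j=0\qquad(1\leq j\leq s).
\end{equation}

\section{From Polynomials to Analytic Solutions}\label{S:lift}

The following lemma does the work for which \cite{CM03} and \cite{Br} use compactness.

\begin{lemma}\label{lift}
$P(\ker T^k)=\ker(U-\mu I)^k$ for every $k\geq1$.
\end{lemma}

\begin{proof}
We first show that $T\Oo_K=\Oo_K$. Choose $m>K$ with $\rho^m<|\mu|$. By \eqref{diagonal} and \eqref{K}, $T$ is invertible on $\Oo_K/\Oo_m$, so it is enough to solve $Tf=g$ for $g\in\Oo_m$. Set
$$f=-\sum_{j=0}^\infty\mu^{-j-1}\,g\circ\phi^{[j]}.$$
By \eqref{decay}, the $j$th term is $O\bigl((\rho^m/|\mu|)^j\bigr)$ uniformly on compact sets. Hence $f\in\Oo_m$, and the series for $Tf$ telescopes to $g$.

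Now let $u\in\ker(U-\mu I)^k$. By \eqref{intertwine}, $T^ku\in\Oo_K$, so $T^ku=T^kw$ for some $w\in\Oo_K$. Then $u-w\in\ker T^k$ and $P(u-w)=u$. The opposite inclusion is immediate from \eqref{intertwine}.
\end{proof}

In particular, the left side of \eqref{powers} equals $Q(\ker T^k)$ and does not depend on $K$. The eigenvector test says that every $\mu$-eigenvector of $A^t$ is the linear part of a $\mu$-eigenfunction of $\C$.

\section{Resonance Between Jordan Blocks}\label{S:resonance}

An eigenvalue $\mu$ is \emph{resonant} if $\mu=\lambda^\alpha$ for some $|\alpha|\geq2$. A resonance which links two Jordan blocks of length greater than one can produce an obstruction that eigenvectors do not detect.

\begin{example}\label{counter}
On $\mathbb{B}^4$ let
$$\phi(z)=\left(\frac{z_1+z_2}{2},\ \frac{z_2}{2},\ \frac{z_3+z_4}{4},\ \frac{z_4+z_1z_2}{4}\right).$$
Then $A$ is invertible and
$$|\phi(z)|^2\leq\frac{|z_1|^2+|z_2|^2}{2}+\frac{|z_2|^2}{4}+\frac{|z_3|^2+|z_4|^2}{8}+\frac{|z_4|^2+|z_1|^2}{8}\leq\frac34|z|^2,$$
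so $\phi$ satisfies the hypotheses. The eigenvalues of $A^t$ are $1/2$ and $1/4$, and the eigenspaces are spanned by $z_2$ and $z_4$, respectively. We have
$$\C z_2=\tfrac12z_2\quad\text{and}\quad\C h=\tfrac14h,\qquad\text{where }h=z_4-\tfrac12z_1^2+\tfrac12z_1z_2.$$
Thus \eqref{test} holds at both eigenvalues, for every $K\geq2$.

Suppose that $F=(f_1,\dots,f_4)^t$ is a full rank solution. Differentiating \eqref{schroeder} shows that $F'(0)$ commutes with $A$. We may therefore replace $F$ by $F'(0)^{-1}F$ and assume $F'(0)=I$. Write
$$f_3=z_3+az_1^2+\cdots,\qquad f_4=z_4+bz_1^2+cz_1z_2+\cdots,$$
where the dots stand for the other monomials of degree at least $2$. The last two rows of \eqref{schroeder} are
$$4f_3\circ\phi=f_3+f_4,\qquad 4f_4\circ\phi=f_4.$$
The coefficient of $z_1^2$ in the first gives $a=a+b$, so $b=0$. The coefficient of $z_1z_2$ in the second gives $1+2b+c=c$, so $b=-1/2$. Hence there is no full rank solution.
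\end{example}

The step of \cite{Br} which fails is Theorem 4.11(3). It asserts that a Jordan block of $A^t$ can become longer in $U$ only if \eqref{test} fails, and its proof treats only the addition of one row and column to $A^t$. In the example,
$$4\C-I:\quad z_3\mapsto z_4\mapsto z_1z_2\mapsto z_2^2\mapsto0,\qquad h\mapsto0.$$
So the $(1/4)$-blocks of $U$ have lengths $4$ and $1$. The block of length $2$ has grown, but its eigenvector $z_4$ is still the linear part of an eigenvector of $U$, namely $h$.

\section{The Criterion for a Full Rank Solution}\label{S:main}

By \eqref{chains}, a chain is determined by its first member. So we lift the first member of each chain of $A^t$, instead of the eigenvector at its end.

\begin{theorem}[Main Theorem]\label{main}
Let $\phi$ be an analytic self-map of $\Bn$ such that $\phi(0)=0$, $A=\phi'(0)$ is invertible, and $\phi$ is not unitary on any slice. Let $\mu$ be an eigenvalue of $A$, and let $K$ satisfy \eqref{K}. The following are equivalent.
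\begin{enumerate}
\item[(a)] Equation \eqref{block} has an analytic solution $F_\mu$ on $\Bn$ of full rank.
\item[(b)] $Q\bigl(\ker(U-\mu I)^k\bigr)=\ker(A^t-\mu I)^k$ for every $k\geq1$.
\item[(c)] The two spaces in \textup{(b)} have the same dimension whenever $k$ is the length of a $\mu$-Jordan block of $A$.
\end{enumerate}
Schroeder's equation \eqref{schroeder} has a full rank solution if and only if these conditions hold for every eigenvalue $\mu$ of $A$.
\end{theorem}

\begin{proof}
By Lemma \ref{lift} and \eqref{intertwine},
$$Q\bigl(\ker(U-\mu I)^k\bigr)=Q(\ker T^k)\subseteq\ker L^k\subseteq E_\mu.$$

Assume (a), and let $X$ be the span of the components \eqref{chains}. It is invariant under $T$. The linear parts of the components are independent, lie in $E_\mu$, and are $\dim E_\mu$ in number, so $Q:X\to E_\mu$ is an isomorphism. Since $QT=LQ$, it maps $X\cap\ker T^k$ onto $\ker L^k$. This proves (b), and (b) implies (c).

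Assume (c). Then $Q(\ker T^{n_j})=\ker L^{n_j}$ for each $j$, so there is an $f_j$ with $T^{n_j}f_j=0$ and $Qf_j=e_j$. The functions \eqref{chains} solve \eqref{block}, and their linear parts $QT^if_j=L^ie_j$ form the basis \eqref{basis}. This proves (a).

Finally, the linear parts of the components of any solution $F_\mu$ lie in $E_\mu$, and $\Cn=\bigoplus_\mu E_\mu$. So $F$ has full rank if and only if every $F_\mu$ does.
\end{proof}

If $\mu$ is not resonant we may take $K=1$. Then $U=A^t$, and the conditions hold trivially. In general the criterion can be stated without $Q$. Choose $K$ so that \eqref{K} holds for all eigenvalues of $A$, and write
$$U=\begin{bmatrix}A^t&0\\ Y&Z\end{bmatrix}.$$

\begin{corollary}\label{similar}
A full rank solution exists if and only if $U$ is similar to $A^t\oplus Z$.
\end{corollary}

\begin{proof}
For any $\zeta\in\mathbb{C}$, the map $Q$ sends $\ker(U-\zeta I)^k$ into $\ker(A^t-\zeta I)^k$ with kernel $\ker(Z-\zeta I)^k$. Thus (b) holds for all eigenvalues of $A$ exactly when
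$$\dim\ker(U-\zeta I)^k=\dim\ker(A^t-\zeta I)^k+\dim\ker(Z-\zeta I)^k$$
for all $\zeta$ and $k$. These dimensions determine a matrix up to similarity.
\end{proof}

This is the condition that appears in Roth's theorem on block triangular matrices \cite{Roth}.

\section{When Eigenvectors Suffice}\label{S:sharp}

By Theorem \ref{main}, the eigenvector test is always necessary. We now find the matrices $A$ for which it is also sufficient. Call an eigenvalue of $A$ \emph{defective} if it has a Jordan block of length at least $2$. Call an eigenvalue $\nu$ a \emph{factor} of $\mu$ if $\mu=\nu\lambda^\beta$ for some $|\beta|\geq1$. In that case $|\nu|>|\mu|$.

\begin{theorem}\label{sharp}
For an invertible $n\times n$ matrix $A$ with $\|A\|<1$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every $\phi$ which satisfies our hypotheses, has $\phi'(0)=A$, and passes the eigenvector test at all eigenvalues has a full rank solution.
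\item[(ii)] No defective eigenvalue of $A$ has a defective factor.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x_1,\dots,x_n$ be a basis of the linear forms made up of Jordan chains of $A^t$, with $x_i\in E_{\lambda_i}$. For an eigenvalue $\mu$ put
$$R=\{\alpha:|\alpha|\geq2,\ \lambda^\alpha=\mu\}.$$
If $\alpha\in R$, then $|\alpha|\leq K$, and $x^\alpha$ involves only those $x_i$ for which $\lambda_i$ is a factor of $\mu$. Given $\phi$, let $G$ be the generalized $\mu$-eigenspace of $U$, and let $G_0=G\cap\ker Q$. By \eqref{diagonal}, $\dim G_0=\#R$ and $\dim G=\#R+\dim E_\mu$. Hence $QG=E_\mu$.

Assume (ii), and let $\phi$ pass all the tests. If $\mu$ is not defective, the test at $\mu$ is condition (c) of Theorem \ref{main}. Suppose that $\mu$ is defective. If $\lambda_i$ is a factor of $\mu$, then $x_i$ is an eigenvector of $A^t$, and the test at $\lambda_i$ gives a function $g_i$ with $g_i\circ\phi=\lambda_ig_i$ and $Qg_i=x_i$. The polynomials $P(g^\alpha)$, $\alpha\in R$, lie in $G_0\cap\ker(U-\mu I)$. They are independent because their lowest order terms $x^\alpha$ are. So they span $G_0$, and $(U-\mu I)G_0=0$.

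Given $e\in\ker L^k$, choose $u\in G$ with $Qu=e$. The test at $\mu$ gives $v\in\ker(U-\mu I)$ with $Qv=L^{k-1}e$. Then $(U-\mu I)^{k-1}u-v\in G_0$, and applying $U-\mu I$ yields $(U-\mu I)^ku=0$. So condition (b) holds, and (i) follows.

Conversely, suppose that $\mu=\nu\lambda^\beta$ with $|\beta|\geq1$ and with $\mu$ and $\nu$ defective. Let $M$ be the span of the $x^\alpha$, $\alpha\in R$. The operator $Sp=p\circ A-\mu p$ maps $M$ into itself and is nilpotent there. To see that $SM\neq0$, choose $x\in E_\nu$ with $x'=x\circ A-\nu x\neq0$, and a product $g$ of $|\beta|$ eigenvectors of $A^t$ with $g\circ A=\lambda^\beta g$. Then $xg\in M$ and $S(xg)=\lambda^\beta x'g\neq0$. By nilpotence $SM\neq S^2M$, so there is a $p\in M$ with $Sp\notin S^2M$.

Among the $x_i$ there is a chain $y,Ly,\dots,L^{k-1}y=y'$ with $k\geq2$ and $Ly'=0$. Define $\phi$ by
$$y'\circ\phi=\mu y'+Sp,\qquad x_i\circ\phi=x_i\circ A\quad\text{for }x_i\neq y'.$$
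Then $\phi'(0)=A$. Since $\|A\|<1$, our hypotheses hold once $p$ is multiplied by a small positive constant. The members of $M$ do not involve $y'$, so $T=S$ on $M$, and $G_0=M$ by dimension. The function $y'-p$ is an eigenfunction of $\C$, and so is the last member of every other chain among the $x_i$. Thus $\phi$ passes all the tests.

On the other hand, $T^ky=Sp\in M$, so $y\in G$. Any $u\in\ker(U-\mu I)^k$ with $Qu=y$ therefore has the form $y+w$ with $w\in M$. This gives $Sp=-S^kw\in S^2M$, a contradiction. So condition (b) fails, and $\phi$ has no full rank solution.
\end{proof}

\begin{corollary}
The eigenvector tests decide whether \eqref{schroeder} has a full rank solution whenever $A$ has at most one defective eigenvalue, and in particular whenever $A$ is diagonalizable or $n\leq3$. For every $n\geq4$ there is a $\phi$ for which they do not.
\end{corollary}

\begin{proof}
A failure of (ii) requires two distinct defective eigenvalues, and hence $n\geq4$. For $n\geq4$, condition (ii) fails for the direct sum of the matrix $A$ of Example \ref{counter} and $\frac12I_{n-4}$.
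\end{proof}

\begin{thebibliography}{ACC19}

\bibitem[ACC19]{ACC}
W.~Arendt, B.~C\'elari\`es, and I.~Chalendar, \emph{In Koenigs' footsteps: diagonalization of composition operators}, arXiv:1903.04990 (2019).

\bibitem[BG06]{BG}
C.~Bisi and G.~Gentili, \emph{Schr\"oder equation in several variables and composition operators}, Rend. Lincei Mat. Appl. \textbf{17} (2006), 125--134.

\bibitem[Bri11]{Br}
R.~A. Bridges, \emph{A solution to Schroeder's equation in several variables}, arXiv:1106.3370 (2011).

\bibitem[Bri16]{Br16}
R.~A. Bridges, \emph{A solution to Schr\"oder's equation in several variables}, J. Funct. Anal. \textbf{270} (2016), 3137--3172.

\bibitem[CM03]{CM03}
C.~C. Cowen and B.~D. MacCluer, \emph{Schroeder's equation in several variables}, Taiwanese J. Math. \textbf{7} (2003), 129--154.

\bibitem[Eno07]{Enoch}
R.~Enoch, \emph{Formal power series solutions of Schr\"oder's equation}, Aequationes Math. \textbf{74} (2007), 26--61.

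\bibitem[Fuc70]{Fuchs}
L.~Fuchs, \emph{Infinite abelian groups}, Vol.~I, Academic Press, 1970.

\bibitem[Koe84]{Koen}
G.~Koenigs, \emph{Recherches sur les int\'egrales de certaines \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{1} (1884), suppl., 3--41.

\bibitem[KR19]{KR}
M.~D. Kvalheim and S.~Revzen, \emph{Existence and uniqueness of global Koopman eigenfunctions for stable fixed points and periodic orbits}, arXiv:1911.11996 (2019).

\bibitem[Rot52]{Roth}
W.~E. Roth, \emph{The equations $AX-YB=C$ and $AX-XB=C$ in matrices}, Proc. Amer. Math. Soc. \textbf{3} (1952), 392--396.

\bibitem[Ste57]{St}
S.~Sternberg, \emph{Local contractions and a theorem of Poincar\'e}, Amer. J. Math. \textbf{79} (1957), 809--824.

\end{thebibliography}

\end{document}
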